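\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Kink breathers in the generalized KdV equation]{Kink breathers on periodic waves in the generalized Korteweg--de Vries equation: existence, speed, and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kink breathers are fronts which move time-periodically through a traveling periodic wave. For the defocusing modified Korteweg--de Vries (mKdV) equation they are given by a Darboux transformation. We construct them for the generalized KdV equation with any smooth nonlinearity whose average over the oscillations admits a nondegenerate kink. The background is a short periodic wave of arbitrary amplitude. The breather is locally unique, converges to this wave on one side, and leaves a bounded wake on the other. For odd nonlinearities, its speed is at least a Rankine--Hugoniot value, with equality if and only if the wake is a traveling wave. Among polynomial equations with a kink, the mKdV and Gardner equations are the only ones for which the wake is always a traveling wave.
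\end{abstract}

\maketitle

\section{Introduction}

A periodic wave in a dispersive medium can carry a defect which travels with its own speed. Such states are periodic in time in the frame of the defect and are called \emph{breathers}. They describe locally the passage of solitons and kinks through dispersive shock waves \cite{EHS,SEH}.

Breathers on the cnoidal wave of the Korteweg--de Vries (KdV) equation are analyzed in \cite{HMP}, and those on the snoidal wave of the defocusing mKdV equation in \cite{MP}. Arruda and Pelinovsky \cite{AP} found the \emph{kink breather} of the latter equation. It joins a general elliptic wave $\phi$ to a translate of $-\phi$. The eigenfunction problem left open in \cite{AP} was solved by Pelinovsky and Weikard \cite{PW}, who obtained bright and dark breathers. Multi-soliton solutions on elliptic backgrounds are given by Shi and Feng \cite{SF}, and commutation methods for general backgrounds go back to \cite{GSS,GS}. All these constructions depend on integrability.

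Kinks on a constant background exist in many non-integrable generalized KdV (gKdV) equations, and their asymptotic stability has recently been studied in \cite{AM}. On periodic backgrounds, breathers of some non-integrable models have been computed in \cite{CMH}, and steady connections between periodic waves of the Kawahara equation are treated in \cite{SBS}. We know of no existence result for kink breathers in a non-integrable gKdV equation.

\emph{Our aim is to remove integrability from the existence theorem of \cite{AP} and to determine which of its conclusions are special to the cubic nonlinearity.}

We regard the space variable as the evolution variable for time-periodic functions. This idea originates in \cite{Kir} and was used for Klein--Gordon breathers with small tails in \cite{GrS,Lu,SZ}. For the gKdV equation, every harmonic has a neutral direction. We control these infinitely many directions on the whole line by the fluxes of mass and energy, with no smallness assumption on the amplitude. The speed law follows from a spatial version of the energy--momentum method \cite{GShS}. The obstruction to a periodic wake is exponentially small. As in \cite{GGSZ,SK}, we detect it near complex singularities, and we prove that its Stokes constant is nonzero for every degree $p\ge4$. Related rigidity theorems concern the sine--Gordon breather \cite{Den} and two-soliton collisions in gKdV equations \cite{Mun}.

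Section \ref{s2} states the results. Sections \ref{s3}, \ref{s4}, and \ref{s5} prove existence, the speed law, and rigidity. Section \ref{s6} lists what remains open. The Stokes constant is estimated in Appendix \ref{app}.

\section{Main results}\label{s2}

Let $f\in C^\infty(\R)$ be real, and consider
\begin{equation}\label{gkdv}
u_t-f(u)_x+u_{xxx}=0 .
\end{equation}
The defocusing mKdV equation corresponds to $f(u)=2u^3$. For a $2\pi$-periodic function $w(\theta)$, we denote the Fourier coefficients by $w_n$, the mean by $w_0=\av{w}$, and the oscillating part by $\tilde w=w-w_0$. We put
\[
\|w\|^2=\av{|w|^2},\qquad [w]_s^2=\sum_{n\ne0}|n|^{2s}|w_n|^2,\qquad [w]=[w]_{2/3}.
\]
The space $H^{2/3}$ of periodic functions is an algebra embedded in $L^\infty$.

\subsection{Existence of kink breathers}

A traveling wave $u=\phi(x+ct)$ with $\phi(\xi)=\Phi(k\xi)$ and $2\pi$-periodic $\Phi$ satisfies
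\[
k^2\Phi''+c\Phi-f(\Phi)=\mathrm{const}.
\]
Divide by $k^2$ and apply the implicit function theorem at $k^{-2}=0$. For $h\in\R$, $A>0$, and large $k$, this gives an even solution with $\Phi_0=h$, $\Phi_1=A/2$, and
\begin{equation}\label{wave}
\Phi=h+A\cos(\cdot)+O(Ak^{-2})\ \text{ in }H^2,\qquad c=k^2+O(1),
\end{equation}
uniformly for bounded $A$. For fixed $k$ it is smooth in $A$, and $c=k^2+f'(h)+O(A^2)$ as $A\to0$.

Define the averaged nonlinearity $f_A(s)=\av{f(s+A\cos\theta)}$. We call $(h,A)$, with $A\ge0$, \emph{admissible} if for some $c_*\in\R$ the equation
\begin{equation}\label{kink}
K''=f_A(K)-f_A(h)-c_*(K-h)
\end{equation}
has a solution with $K(+\infty)=h_+:=h$ and $K(-\infty)=h_-\ne h$, and
\[
m_\pm^2:=f_A'(h_\pm)-c_*>0,\qquad m_\pm>0 .
\]
We fix such a kink $K$ and a number $\sigma\in(0,\min m_\pm)$. Admissibility is an open condition in $A$, because the double-well conditions can be solved for $(h_-,c_*)$ by the implicit function theorem. We keep $K(0)$ fixed when $A$ varies.

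\begin{example}\label{ex1}
Let $f$ be an odd polynomial of degree at least three with nonnegative coefficients, for instance $f(u)=u^p$ with $p=3,5,7,\dots$. Then $f_A(s)/s$ increases strictly with $|s|$. Hence every $(h,A)$ with $h\neq0$ is admissible, with $h_-=-h$ and $c_*=f_A(h)/h$.
\end{example}

We seek $u=U(y,\theta)$, $2\pi$-periodic in $\theta$, where
\[
y=x+c_bt,\qquad \theta=\omega t,\qquad \omega=k(c-c_b).
\]
The breather speed $c_b$ is unknown. Equation \eqref{gkdv} becomes
\begin{equation}\label{main}
\omega U_\theta+U_{yyy}=g(U)_y,\qquad g(u):=f(u)-c_bu .
\end{equation}
The background wave is the solution $\Phi^\sharp(y,\theta)=\Phi(ky+\theta)$.

\begin{theorem}\label{t1}
Let $(h,A)$ be admissible with $A>0$. There exist $k_0,C,\delta_0>0$ such that for every $k\ge k_0$ there are $c_b\in\R$ and a smooth bounded solution $U$ of \eqref{main} with $U_0(0)=K(0)$,
\begin{equation}\label{right}
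\|U(y,\cdot)-\Phi(ky+\cdot)\|=O(e^{-\sigma y})\quad\text{as }y\to+\infty,
\end{equation}
and
\begin{equation}\label{shape}
|c_b-c_*|+\sup_{y\in\R}\,\min_{\alpha}\,\|U(y,\cdot)-K(y)-A\cos(\cdot+\alpha)\|_{L^\infty}\le CA/k .
\end{equation}
The pair $(U,c_b)$ is the only smooth solution satisfying $U_0(0)=K(0)$ and \eqref{right} for which the left side of \eqref{shape} is at most $\delta_0$. The constants are locally uniform in $A$, including near $A=0$ if $(h,0)$ is admissible.
\end{theorem}

We call this kink breather \emph{exact} if \eqref{main} has a smooth traveling wave solution $\Psi(k_-y+\theta)$ such that
\[
U(y,\cdot)-\Psi(k_-y+\cdot)\to0\quad\text{in }H^{2/3}\text{ as }y\to-\infty .
\]

\begin{example}\label{ex2}
Let $f(u)=2u^3$ and $h>0$. After the reflection $(x,t)\mapsto(-x,-t)$, the solution in \cite[Theorem 2 and proof of Lemma 4.3]{AP} reads
\[
u=\phi(\xi)-\Big(R(\xi)+C_0\,e^{2hy+2\int_0^\xi(\phi-h)}\Big)^{-1},\qquad \xi=x+ct,\quad C_0>0,
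\]
where $R$ is the periodic solution of $R'=2\phi R-1$. Its speed is $c_b=2\av{\Phi^3}/\av{\Phi}$, and it tends to a translate of $-\phi$ as $y\to-\infty$. For large $k$ we have $R=1/(2h)+O(1/k)$. A suitable $C_0$ therefore gives $u=h\tanh(hy)+A\cos(ky+\theta)+O(1/k)$ and $U_0(0)=0$. By uniqueness this is the solution of Theorem \ref{t1}, which is thus exact.
\end{example}

\subsection{Speed of the kink breather}

The speed in Example \ref{ex2} is the Rankine--Hugoniot speed of a jump from $-\phi$ to $\phi$. In general this value is a lower bound.

\begin{theorem}\label{t2}
In Theorem \ref{t1}, assume that $f$ is odd and $h_-=-h$. For $k_0$ large enough,
\begin{equation}\label{speed}
c_b\ \ge\ \frac{\av{f(\Phi)}}{\av{\Phi}} .
\end{equation}
Equality holds if and only if the kink breather is exact. In that case there is $\alpha_0$ such that $U(y,\cdot)+\Phi(ky+\alpha_0+\cdot)=O(e^{\sigma y})$ in $H^{2/3}$ as $y\to-\infty$.
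\end{theorem}

\subsection{Rigidity of the mKdV kink breather}

\begin{theorem}\label{t3}
Let $f$ be a polynomial of degree $p\ge4$ and let $(h,0)$ be admissible. There are $k_1$ and a set $\mathcal E\subset[k_1,\infty)$ without finite accumulation points such that the following holds. For every $k\in[k_1,\infty)\setminus\mathcal E$ and all sufficiently small $A>0$, the kink breather of Theorem \ref{t1} is not exact.
\end{theorem}

In particular, for $f(u)=u^p$ with $p=5,7,\dots$, inequality \eqref{speed} is strict for these waves.

\begin{corollary}\label{cor}
Let $f$ be a polynomial and let $(h,0)$ be admissible. The kink breathers of Theorem \ref{t1} are exact for all large $k$ and all small $A$ if and only if $\deg f=3$, that is, if and only if \eqref{gkdv} is the defocusing mKdV or Gardner equation.
\end{corollary}

\begin{proof}
The potential of \eqref{kink} has two double zeros and is positive between them. So $\deg f\ge3$, and a cubic $f$ has a positive leading coefficient. An affine change of $u$ and a Galilean transformation reduce the cubic case to Example \ref{ex2}. Theorem \ref{t3} covers the other degrees.
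\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

In Sections \ref{s3} and \ref{s4}, $k$ is large and $C$ is independent of $k$ and locally uniform in $A\ge0$. We modify $f$ for $|u|>|h|+|h_-|+A+2$ so that it has compact support. Estimate \eqref{shape} will show that this is harmless. We take $|c_b-c_*|\le1$, so that $\omega^{1/3}=k+O(1/k)$.

\subsection{Modal variables and conserved fluxes}

Write $U_{yy}-g(U)=B+\Pi$ with $\av{\Pi}=0$. Equation \eqref{main} says that $B$ is constant and $\Pi_y=-\omega U_\theta$. For $n\ne0$, let $\kappa_n$ be the real cube root of $n\omega$. The roots of $\lambda^3+in\omega=0$ are
\[
\lambda_n^0=i\kappa_n,\qquad \lambda_n^\pm=\pm\tfrac{\sqrt3}{2}|\kappa_n|-\tfrac i2\kappa_n .
\]
Define $a_n^j$, $j\in\{0,+,-\}$, by
\[
U_n=\sum_ja_n^j,\qquad U_n'=\sum_j\lambda_n^ja_n^j,\qquad \Pi_n=\sum_j(\lambda_n^j)^2a_n^j .
\]
Since $\sum_j\lambda_n^j=\sum_j1/\lambda_n^j=0$, the nonzero modes of \eqref{main} are equivalent to
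\begin{equation}\label{modal}
(a_n^j)'=\lambda_n^ja_n^j+\frac{g(U)_n}{3\lambda_n^j}.
\end{equation}
For solutions growing at most like $e^{\sigma|y|}$, we obtain $a^+$ by integrating from $+\infty$ and $a^-$ by integrating from $-\infty$. Minkowski's inequality gives
\begin{equation}\label{hyp}
[a^\pm(y)]\le\frac Ck\int_\R e^{-k|y-s|/2}\,[g(U(s))]\,ds .
\end{equation}
The analogous bound holds for the difference of two solutions.

With $\mathcal G'=g$, define
\begin{align}
E&=\av{\omega U_yU_\theta+\tfrac12\Pi^2},\qquad Q=\av{\tilde U\Pi-\tfrac12\tilde U_y^2},\notag\\
P&=Q+BU_0-\tfrac12(U_0')^2+\av{\mathcal G(U)}.\label{P}
\end{align}

\begin{lemma}\label{cons}
The quantity $E$ is constant along $H^1$ solutions of \eqref{modal}, for any prescribed continuous function $U_0(y)$. The quantity $P$ is constant along solutions of \eqref{main}. Moreover,
\begin{equation}\label{EQ}
E=\tfrac32\omega^{4/3}\big([a^0]^2+b_1(a^+,a^-)\big),\qquad
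Q=-\tfrac32\omega^{2/3}\big([a^0]_{1/3}^2+b_2(a^+,a^-)\big),
\end{equation}
where the $b_i$ are real bilinear forms with $|b_i|\le2[a^+][a^-]$.
\end{lemma}

\begin{proof}
Differentiating mode by mode gives $E'=\omega\av{g(U)U_\theta}=0$. Similarly $P'=\av{U\Pi_y}=-\omega\av{UU_\theta}=0$. Write $\lambda_n^j=i\kappa_nz_j$ with $z_j^3=1$. The coefficients of $a_n^j\overline{a_n^l}$ in $E$ and $Q$ are
\[
\tfrac12\kappa_n^4(z_j+\bar z_l+\bar z_jz_l)\quad\text{and}\quad
-\tfrac12\kappa_n^2(\bar z_j+z_l+z_j\bar z_l).
\]
They vanish unless $j=l=0$ or $\{j,l\}=\{+,-\}$.
\end{proof}

\subsection{A truncated problem}

Let $\|w\|_\sigma=\sup_ye^{\sigma y}\|w(y)\|$ for continuous $w$. This norm forces decay at $+\infty$ and allows growth at $-\infty$. For a mean-zero $F$, put
\[
(G_\omega F)_n(y)=-\sum_{j\in\{0,+\}}\int_y^\infty\frac{e^{\lambda_n^j(y-s)}}{3\lambda_n^j}F_n(s)\,ds
+\int_{-\infty}^y\frac{e^{\lambda_n^-(y-s)}}{3\lambda_n^-}F_n(s)\,ds .
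\]
This is the only mean-zero solution of $\omega w_\theta+w_{yyy}=F_y$ with finite norm. Each of its three terms gains one third of a derivative in $\theta$. Applying $\omega\partial_\omega$ to a kernel gives a term bounded by $C(1+|y-s|)|e^{\lambda_n^j(y-s)}|$. Hence, in the norm $\|\cdot\|_\sigma$,
\begin{equation}\label{G}
\|G_\omega\|\le C/k,\qquad\|\partial_\omega G_\omega\|\le C/k^3 .
\end{equation}

Write $U=U_0+\tilde\Phi^\sharp+w$. The nonzero modes of \eqref{main} become
\begin{equation}\label{w}
w=G_\omega\big(g(U)-g(\Phi^\sharp)\big)^\sim .
\end{equation}
The oscillating part of $g(U_0+\tilde\Phi)-g(h+\tilde\Phi)$ has norm at most $CA|U_0-h|$. By \eqref{G}, equation \eqref{w} is a contraction, and its solution satisfies
\begin{equation}\label{wb}
\|w\|_\sigma\le CAk^{-1}\|U_0-h\|_\sigma .
\end{equation}
On bounded sets, $w$ is a Lipschitz function of $(U_0,c_b)$ with constant $C/k$.

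By \eqref{right}, the constant $B$ must take its value on $\Phi^\sharp$:
\begin{equation}\label{B}
B=c_bh-\av{f(\Phi)} .
\end{equation}
Put $U_0=K+q$, $c_b=c_*+\gamma$, and $V=f_A'(K)-c_*$. The zero mode becomes
\begin{equation}\label{mean}
q''-Vq+\gamma(K-h)=r_0+r_1+r_2,\qquad q(0)=0,
\end{equation}
where, with $f_\Phi(s)=\av{f(s+\tilde\Phi)}$,
\begin{align*}
r_0&=f_A(K+q)-f_A(K)-f_A'(K)q-\gamma q,\\
r_1&=(f_\Phi-f_A)(U_0)-(f_\Phi-f_A)(h),\\
r_2&=\av{f(U_0+\tilde U)}-f_\Phi(U_0).
\end{align*}

\begin{lemma}\label{lin}
Let $r$ be continuous with $\|r\|_\infty+\|r\|_\sigma<\infty$. The problem $q''-Vq+\gamma(K-h)=r$, $q(0)=0$, has a unique solution $(q,\gamma)$ with $q$ bounded, and
\[
\|q\|_\infty+|\gamma|\le C\|r\|_\infty,\qquad\|q\|_\sigma+|\gamma|\le C\|r\|_\sigma .
\]
\end{lemma}

\begin{proof}
We have $K'''=VK'$ and $\int(K-h)K'=-\frac12(h-h_-)^2\neq0$. So $\gamma$ is determined by $\int(r-\gamma(K-h))K'=0$, and
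\[
q(y)=K'(y)\int_0^y\frac{1}{K'(s)^2}\int_{-\infty}^s\big(r-\gamma(K-h)\big)K'\,ds'\,ds .
\]
For $s>0$, replace the inner integral by $-\int_s^\infty$. The bounds follow from $|K'(y)|\asymp e^{-m_\pm|y|}$ at $\pm\infty$.
\end{proof}

Let $d=\min_\alpha\|\tilde U-\tilde\Phi(\cdot+\alpha)\|$. This is a $1$-Lipschitz function of $\tilde U$, and $d\le\|w(y)\|$. Since $\tilde U$ and $\tilde\Phi$ have zero mean,
\begin{equation}\label{r}
|r_1|\le CA^2k^{-2}|U_0-h|,\quad
|r_2|+|\partial_{U_0}r_2|\le Cd,\quad |r_2|\le C(\|\tilde U\|+A)d .
\end{equation}
Choose a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The \emph{truncated problem} is \eqref{w} together with \eqref{mean}, in which $r_2$ is replaced by $\chi(d/\delta)r_2$.

\begin{lemma}\label{fix}
Fix $\varepsilon$ small, then $\delta$ small, and let $k$ be large. The truncated problem has a unique solution with $\|q\|_\infty+\|q\|_\sigma+|\gamma|\le\varepsilon$.
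\end{lemma}

\begin{proof}
This set of pairs $(q,\gamma)$ is complete in the metric of $\|q\|_\sigma+|\gamma|$. By \eqref{wb} and \eqref{r}, the truncated term is bounded by $C\min\{\delta,k^{-1}e^{-\sigma y}\}$. It is $C\delta$-Lipschitz in $U_0$ and $C$-Lipschitz in $\tilde U$. The term $r_1$ is $Ck^{-2}$-Lipschitz, and $r_0$ is quadratic. The map defined by \eqref{w} and Lemma \ref{lin} therefore has values of size $C(\varepsilon^2+\delta+1/k)$ and Lipschitz constant $C(\varepsilon+\delta+1/k)$.
\end{proof}

\subsection{Removal of the truncation}

\begin{lemma}\label{apr}
The solution of Lemma \ref{fix} satisfies, for all $y\in\R$,
\begin{equation}\label{orb}
[a^\pm]\le CAk^{-2},\qquad\min_\alpha[\tilde U-A\cos(\cdot+\alpha)]\le CA/k .
\end{equation}
\end{lemma}

\begin{proof}
The description of $[\cdot]_s$ by difference quotients gives, for $0\le s<1$,
\[
[g(U)]_s\le C[U]_s,\qquad[g(U)-g(\Phi^\sharp)]_s\le C([w]_s+|U_0-h|).
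\]
Using the smoothing in \eqref{w} three times, we find that the three modal components of $w$ are $O(e^{-\sigma y})$ in $H^1$. By Lemma \ref{cons}, $E$ is constant and equals its value on $\Phi^\sharp$, which is $O(\omega^{4/3}A^2)$. Thus \eqref{EQ} gives $[a^0]\le C(A+[a^+]+[a^-])$, and \eqref{hyp} gives
\[
[U(y)]\le CA+\frac Ck\int_\R e^{-k|y-s|/2}[U(s)]\,ds .
\]
The integral operator has norm $O(k^{-2})$ on bounded functions and on functions of growth $e^{\sigma|y|}$. Iteration yields $[U]\le CA$, and then $[a^\pm]\le CAk^{-2}$. In particular $U$ is bounded. Moser's composition estimate and \eqref{w} now show that $w=O(e^{-\sigma y})$ in every $H^s$.

By \eqref{r}, $r_1$ and $r_2$ are $O(A^2)$. Lemma \ref{lin} and \eqref{mean} show that $\gamma$, $q$, $q''$, and hence $q'$, are $O(A^2)$. The last three terms in \eqref{P} therefore equal the conserved Hamiltonian of \eqref{kink}, up to an error $O(A^2)$.

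Let $(y_0,\infty)$ be the largest such interval on which $d<\delta$. There \eqref{main} holds and $P$ is constant, so $Q$ differs from its value on $\Phi^\sharp$ by $O(A^2)$. By \eqref{wave} and \eqref{EQ}, on this interval
\[
[a^0]_{2/3}^2=\tfrac12A^2+O(A^2k^{-2}),\qquad[a^0]_{1/3}^2=\tfrac12A^2+O(A^2k^{-2}).
\]
The first harmonics cancel in the difference. Hence
\[
\sum_{|n|\ge2}|n|^{4/3}|a_n^0|^2\le CA^2k^{-2},\qquad|a_1^0|=\tfrac12A+O(A/k).
\]
This proves \eqref{orb} on $(y_0,\infty)$. It implies $d\le C/k<\delta/2$ there, so $y_0=-\infty$.
\end{proof}

The truncation is thus inactive, and $U$ is a smooth solution of \eqref{main}. Estimates \eqref{wb}, \eqref{r}, \eqref{orb} and Lemma \ref{lin} give
\begin{equation}\label{qb}
|\gamma|+\|q\|_\infty+\|q\|_\sigma\le CA^2/k,
\end{equation}
which proves \eqref{shape}.

For uniqueness, let $\delta_0$ be small compared with $\delta$ and $\varepsilon$. Any solution in the stated class satisfies \eqref{w} and \eqref{mean}, with $d<\delta$ and $\|q\|_\sigma<\infty$. Lemma \ref{lin} and \eqref{wb} give
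\[
\|q\|_\sigma\le C\delta_0\|q\|_\sigma+Ck^{-1}(1+\|q\|_\sigma).
\]
So the solution lies in the set of Lemma \ref{fix}. Theorem \ref{t1} is proved.

\section{The wake and the speed of the kink breather}\label{s4}

\subsection{Comparison with a traveling wave}

Let $Z=\Psi(k_Zy+\theta)$ be a smooth solution of \eqref{main} with the same $\omega$ and $c_b$ as $U$. Denote its conserved quantities by $B_Z,P_Z,E_Z$, and assume that
\begin{equation}\label{Z}
E_Z=E,\qquad|Z_0-h_-|\le C/k,\qquad\min_\alpha[\tilde\Psi-A\cos(\cdot+\alpha)]\le CA/k .
\end{equation}
For both $U$ and $Z$ we have $|a_1^0|=A/2+O(A/k)$. For $Z$, equation \eqref{modal} reads
\begin{equation}\label{tw}
(nk_Z-\kappa_n)\,a_n^0=-\frac{g(Z)_n}{3\kappa_n}.
\end{equation}
The case $n=1$ gives $k_Z=\omega^{1/3}+O(1/k)$.

For $y\le0$, let $Z^y$ be the shift of $Z$ in $\theta$ whose coefficient $a_1^0$ has the same argument at $y$ as that of $U$. Let $\Delta$ denote the difference between a quantity for $U$ and the same quantity for $Z^y$. Put
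\[
D(y)^2=\sum_{|n|\ge2}|n|^{4/3}|\Delta a_n^0(y)|^2,\qquad e(y)=|B-B_Z|+e^{\sigma y}.
\]

\begin{lemma}\label{comp}
For $y\le0$ and $s\in\R$, with $D=D(y)$ and $e=e(y)$,
\begin{gather}
|\Delta U_0(s)|+|U_0'(s)|+[\Delta U(s)]\le C(D+e)e^{\sigma|s-y|},\label{c1}\\
C^{-1}k^2D^2-Ce^2\le P-P_Z-(B-B_Z)U_0(y)\le Ck^2D^2+Ce^2 .\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_0$ and $X_1$ be the suprema over $s$ of $e^{-\sigma|s-y|}(|\Delta U_0|+|U_0'|)$ and of $e^{-\sigma|s-y|}[\Delta U]$. Both are finite. The map $g$ is Lipschitz on bounded sets of $H^{2/3}$. Integrating the equation for $\Delta a^0$ from $y$, and using \eqref{hyp} for $\Delta a^\pm$, we get
\[
X_1\le[\Delta a^0(y)]+Ck^{-1}(X_0+X_1),\qquad[\Delta a^\pm(y)]\le Ck^{-2}(X_0+X_1).
\]
Since $|K(s)-h_-|\le Ce^{\sigma s}$ and $\Delta U_0$ is bounded, the zero mode satisfies
\[
\Delta U_0''-m_-^2\Delta U_0=O\big(k^{-1}|\Delta U_0|+[\Delta U]+|B-B_Z|+e^{\sigma s}\big).
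\]
Convolution with the Green function $e^{-m_-|s|}/(2m_-)$ gives $X_0\le C(X_1+e)$. Therefore $X_0+X_1\le C([\Delta a^0(y)]+e)$.

The identity $E=E_Z$, formula \eqref{EQ}, and the choice of phase give
\[
A|\Delta a_1^0|\le CAD+CAk^{-2}\big([\Delta a^+]+[\Delta a^-]\big)\quad\text{at }y .
\]
Hence $[\Delta a^0(y)]\le C(D+e)$. This proves \eqref{c1} and also $[\Delta a^\pm(y)]\le Ck^{-2}(D+e)$.

Now regard $(U,U_y,\Pi)$ as independent functions of $\theta$, with $\av{\Pi}=0$, and set
\[
\Lambda=\av{U(\Pi+B_Z)-\tfrac12U_y^2+\mathcal G(U)}+\frac{k_Z}{\omega}E .
\]
Its critical points satisfy
\[
U_y=k_ZU_\theta,\qquad k_Z\Pi=-\omega\tilde U,\qquad\Pi+B_Z+g(U)=k_Z(U_y)_\theta .
\]
So $Z^y(y,\cdot)$ is a critical point. The middle expression in \eqref{c2} equals $\Delta\Lambda$. By Taylor's formula, \eqref{EQ}, and the bounds just proved,
\[
\Delta\Lambda=\frac32\,\omega^{1/3}\sum_{n\ne0}\big(k_Z|n|^{4/3}-\omega^{1/3}|n|^{2/3}\big)|\Delta a_n^0|^2+O(D^2+e^2).
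\]
The coefficients are $O(1)$ for $|n|=1$ and comparable to $k^2|n|^{4/3}$ for $|n|\ge2$. This proves \eqref{c2}.
\end{proof}

\begin{remark}\label{rem}
Suppose that $U$ is exact with limit $Z$. By the difference version of \eqref{hyp}, all modal components of $U-Z$ tend to zero in $H^{2/3}$ at $-\infty$. The zero mode gives $B=B_Z$ and $U_0'\to0$. Hence $E=E_Z$ and $P=P_Z$, and \eqref{Z} holds. Lemma \ref{comp} then yields $D(y)\le Ce^{\sigma y}$ and
\begin{equation}\label{exp}
[U(y)-Z^y(y)]\le Ce^{\sigma y},\qquad y\le0,
\end{equation}
with $C$ independent of $A$.
\end{remark}

\subsection{Proof of Theorem \ref{t2}}

Take $Z=-\Phi^\sharp$. Since $f$ is odd, $E_Z=E$, $P_Z=P$, and $B_Z=-B$. From $c_*h=f_A(h)$, \eqref{B}, and \eqref{qb} we have $B=O(1/k)$. The middle expression in \eqref{c2} is $-2BU_0(y)$, and $U_0(y)=-h+O(1/k)+o(1)$ as $y\to-\infty$. The term $B^2$ in $e^2$ can be absorbed, so
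\begin{equation}\label{Bh}
C^{-1}k^2\limsup_{y\to-\infty}D^2\le Bh\le Ck^2\liminf_{y\to-\infty}D^2 .
\end{equation}
As $Bh=h^2(c_b-\av{f(\Phi)}/\av{\Phi})$, this proves \eqref{speed}.

If $B=0$, then \eqref{c2} gives $D\le Ce^{\sigma y}$. By \eqref{c1}, the phases of $Z^y$ and $Z^{y'}$ differ by $O(e^{\sigma y}/A)$ for $y'\in[y-1,y]$. They therefore converge exponentially, and $U$ is exact with the stated limit.

Conversely, let $U$ be exact with limit $Z'$ of wave number $k_-$. Then $D(y)$ tends to the corresponding distance $D$ between $Z'$ and $-\Phi^\sharp$. By \eqref{c1}, these two waves, with aligned phases, differ by $O(D+|B|)$ in $H^{2/3}$. Subtract their equations \eqref{tw}. The case $n=1$ gives $|k_--k|\le C(D+|B|)/(kA)$. For $|n|\ge2$ we have $|nk_Z-\kappa_n|\ge|n|k/4$ for both waves, and so $D\le Ck^{-2}(D+|B|)$. Now \eqref{Bh} gives $|B|\le Ck^{-2}B^2$, whence $B=0$. \qed

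\section{Proof of Theorem \ref{t3}}\label{s5}

In this section $K$, $c_*$, $m_\pm$, and $V=f'(K)-c_*$ refer to $A=0$. Put $\omega_0=k^3+m_+^2k$, and define real numbers $k_\pm$, $\ell_\pm$ by
\[
k_\pm^3+m_\pm^2k_\pm=\omega_0,\qquad\ell_\pm^3+m_\pm^2\ell_\pm=2\omega_0 .
\]
With $\beta=2^{1/3}$ and $\mu=2-\beta$, we have $\mu_\pm:=2k_\pm-\ell_\pm=\mu k+O(1/k)$. We show that the kink generates a free second harmonic of wave number $\ell_-$. A traveling wave contains only the bound second harmonic, of wave number $2k_-$.

\subsection{Reduction to a resonance integral}

Consider the linear equation
\begin{equation}\label{L}
i\Omega v+v'''=(Vv)' .
\end{equation}
Lemma \ref{lev} below shows that, for large $k$ and $\Omega\in\{\omega_0,-2\omega_0\}$, its bounded solutions are the multiples of a single solution $v_\Omega$. At $\pm\infty$, $v_{\omega_0}$ and $v_{-2\omega_0}$ are exponentially close to nonzero multiples of $e^{ik_\pm y}$ and $e^{-i\ell_\pm y}$. Thus
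\[
F:=f''(K)\,v_{\omega_0}^2\,v_{-2\omega_0}
\]
is exponentially close to $F_\pm e^{i\mu_\pm y}$ for some constants $F_\pm$. Define the regularized integral of $F$ by
\begin{equation}\label{I}
\begin{split}
I(k)={}&\int_{y_*}^{+\infty}(F-F_+e^{i\mu_+y})\,dy-\frac{F_+e^{i\mu_+y_*}}{i\mu_+}\\
&+\int_{-\infty}^{y_*}(F-F_-e^{i\mu_-y})\,dy+\frac{F_-e^{i\mu_-y_*}}{i\mu_-}.
\end{split}
\end{equation}
It does not depend on $y_*$.

\begin{lemma}\label{red}
Fix a large $k$. If the kink breather is exact for a sequence $A\to0$, then $I(k)=0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $k$. Let $\tau=\sigma/5$. By Section \ref{s3},
\[
\|\tilde U\|_{L^\infty}\le CA,\qquad\|w\|\le CA\min\{1,e^{-\sigma y}\}.
\]
Lemma \ref{lin}, applied at the kink with $A=0$, gives $c_b-c_*=O(A^2)$ and $U_0-K=O(A^2\min\{1,e^{-\sigma y}\})$. In particular $\omega=\omega_0+O(A^2)$. Taylor expansion of \eqref{w} and \eqref{G} give, in the norm $\|\cdot\|_\tau$,
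\[
w=G_{\omega_0}\Big(Vw+(V-m_+^2)\tilde\Phi^\sharp+\tfrac12f''(K)\tilde U^2-\tfrac12f''(h)(\tilde\Phi^\sharp)^2\Big)^\sim+O(A^3).
\]
The operator $1-G_{\omega_0}V$ is invertible in this norm and preserves each harmonic. Also $\tilde\Phi=A\cos(\cdot)+\mathrm{const}\,A^2\cos(2\,\cdot)+O(A^3)$.

To first order,
\[
w=A\Re\big((v-e^{iky})e^{i\theta}\big)+O(A^2)\quad\text{in }\|\cdot\|_\tau,
\]
where $v$ solves \eqref{L} with $\Omega=\omega_0$. It is bounded because $\tilde U/A$ is, so it is a nonzero multiple of $v_{\omega_0}$. Write twice the quadratic term as
\[
f''(K)\,w\,(\tilde U+\tilde\Phi^\sharp)+(f''(K)-f''(h))(\tilde\Phi^\sharp)^2 .
\]
Inserting the first-order approximation changes it by $O(A^3)$ in $\|\cdot\|_\tau$. Therefore
\begin{equation}\label{expan}
U_1=\tfrac12Av+O(A^3e^{\tau|y|}),\qquad U_2=\tfrac14A^2z+O(A^3e^{\tau|y|}),
\end{equation}
where
\[
2i\omega_0z+z'''=(Vz+S)',\qquad S=\tfrac12f''(K)v^2,\qquad z-z_+e^{2iky}=O(e^{-\tau y})
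\]
for some constant $z_+$. The coefficients of this equation converge at $-\infty$ at a rate $m_->\tau$. Hence, as $y\to-\infty$ and together with derivatives,
\[
v=Te^{ik_-y}+o(1),\qquad z=z_-e^{2ik_-y}+Me^{i\ell_-y}+o(1),\qquad T\neq0 .
\]

Suppose $U$ is exact with limit $Z$. The number $Z_2\overline{Z_1}{}^2$ depends neither on $y$ nor on shifts in $\theta$. Define $y_A$ by $e^{\sigma y_A}=A^{5/2}$. On the interval $[y_A-2\pi/\mu_-,y_A]$, estimates \eqref{exp} and \eqref{expan} give
\[
z\bar v^2=16A^{-4}Z_2\overline{Z_1}{}^2+O(A^{1/2}).
\]
On the other hand, $z\bar v^2=\bar T^2(z_-+Me^{-i\mu_-y})+o(1)$. Letting $A\to0$ shows that $M=0$.

Finally, let $v_*=v_{-2\omega_0}$ and
\[
J=z'v_*-zv_*'-\frac{(z''-Vz-S)(v_*''-Vv_*)}{2i\omega_0}.
\]
Differentiation gives $J'=Sv_*$, a nonzero multiple of $F$. Since $M=0$, we have $J=J_\pm e^{i\mu_\pm y}+o(1)$ at both ends, with $\mu_\pm\neq0$. The two lines of \eqref{I} are then the same multiple of $-J(y_*)$ and of $J(y_*)$. They cancel.
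\end{proof}

\subsection{Continuation to the complex plane}

Put
\[
\nu=\frac2{p-1}\in\Big(0,\frac23\Big],\qquad N=(1+\nu)(2+\nu).
\]

\begin{lemma}\label{sing}
The kink is holomorphic in a maximal strip $|\Im y|<\rho$ with $\rho<\infty$, where it converges exponentially to $h_\pm$. It has finitely many singular points $y_j$, and at least one, on the line $\Im y=\rho$. As $y\to y_j$ within the strip,
\[
V\sim\frac{N}{(y-y_j)^2},\qquad f''(K)\sim d_j\big(i(y-y_j)\big)^{\nu-2},\qquad d_j\ne0 .
\]
\end{lemma}

\begin{proof}
We have $(K')^2=2W(K)$, where $W$ is a polynomial of degree $p+1$ with double zeros at $h_\pm$. Linearizing this first-order equation at $h_\pm$ shows that $K$ is a holomorphic function of $e^{\mp m_\pm y}$ for large $\pm\Re y$.

Where $|K|$ is large, $(K^{-1/\nu})'=c_0(1+O(1/K))$ with $c_0\neq0$. Starting from such a point, one reaches $K^{-1/\nu}=0$ along a path of finite length. A nonconstant entire function is unbounded, so $K$ is not entire and $\rho<\infty$.

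If $K$ is bounded along a sequence tending to a boundary point, then so is $K'$, and the differential equation continues $K$ across that point. At a singular point we therefore have $|K|\to\infty$ and $K^{-1/\nu}\sim c_0(y-y_j)$. Such points are isolated and lie in a bounded set. The asymptotic formulas follow from $(K'/K)^2\sim\nu^2(y-y_j)^{-2}$ and the leading term of $f$.
\end{proof}

\begin{lemma}\label{lev}
Fix $L$ large, and let $k$ be large and $\Omega\in\{\omega_0,-2\omega_0\}$. In the strip $0\le\Im y\le\rho-L/k$, equation \eqref{L} has a holomorphic solution $v_\Omega=e^{i\vartheta_\Omega}Y^\Omega$ such that
\[
\vartheta_\Omega(0)=0,\qquad\vartheta_\Omega'=\Omega^{1/3}+O(1/k),\qquad|Y^\Omega-1|\le\frac{C}{k(\rho-\Im y)} .
\]
The phase $\vartheta_\Omega$ is real on $\R$. The functions $\vartheta_\Omega'$ and $Y^\Omega$ converge as $\Re y\to\pm\infty$, exponentially and uniformly in $k$. Every bounded solution on $\R$ is a multiple of $v_\Omega$. The function $I(k)$ is real analytic for large $k$.
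\end{lemma}

\begin{proof}
We use Levinson's method. Choose $\epsilon\in(0,\min m_\pm)$ with $\epsilon(\rho+1)\le\pi/2$, and put
\[
V_\infty=\frac{m_-^2+m_+^2e^{\epsilon y}}{1+e^{\epsilon y}} .
\]
In the variables of \eqref{modal}, equation \eqref{L} is a system with matrix $\operatorname{diag}(\lambda^j)+V\mathcal M$, where $\mathcal M_{jl}=1/(3\lambda^j)$. With $V_\infty$ in place of $V$, this matrix is diagonalized by a holomorphic matrix $\mathcal T=1+O(k^{-2})$ with $\mathcal T'=O(k^{-2}e^{-\epsilon|\Re y|})$. The eigenvalues are the roots $\lambda^j+O(1/k)$ of $\lambda^3-V_\infty\lambda+i\Omega=0$. Let $i\vartheta_\Omega'$ be the root near $\lambda^0$.

The substitution $a=e^{i\vartheta_\Omega}\mathcal T\,\mathbf y$ gives
\[
\mathbf y'=\big(\operatorname{diag}(0,\Lambda_+,\Lambda_-)+\mathcal R\big)\mathbf y,\qquad
|\mathcal R|\le\frac Ck\big(e^{-\epsilon|\Re y|}+|V-V_\infty|\big),
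\]
with $\pm\Re\Lambda_\pm\ge k/2$. By Lemma \ref{sing}, the integral of $|\mathcal R|$ over a horizontal line is at most $C/(k(\rho-\Im y))\le C/L$.

Integrate along horizontal rays: the first two components from $+\infty$, with limits $1$ and $0$, and the third from $-\infty$. The resulting equation is a contraction on bounded holomorphic functions in the strip, and also on each horizontal line. This gives the solution and its estimates. Every bounded solution on $\R$ satisfies the same equation with $1$ replaced by a constant.

On $\R$, the construction is holomorphic in $\Omega$ near large real values. The integrals in \eqref{I} converge uniformly there, so $I$ is analytic.
\end{proof}

\subsection{Asymptotics of the resonance integral}

Put $y=y_j+\zeta/k$. By Lemma \ref{lev}, the functions $Y^\Omega(y_j+\zeta/k)$ form a normal family in $\Im\zeta<-L$. Let $\xi=1$ for $\Omega=\omega_0$ and $\xi=-\beta$ for $\Omega=-2\omega_0$. Every limit $Y_\xi$ satisfies $|Y_\xi-1|\le C/|\Im\zeta|$, and $v=e^{i\xi\zeta}Y_\xi$ solves
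\begin{equation}\label{inner}
i\xi^3v+v'''=(N\zeta^{-2}v)' .
\end{equation}
By the contraction argument of Lemma \ref{lev}, the bounded solutions of \eqref{inner} on a line $\Im\zeta=\mathrm{const}\le-L$ form a one-dimensional space. The limit $1$ as $\Im\zeta\to-\infty$ therefore determines $Y_\xi$. So the whole family converges, and the limit is the same for all $j$.

By Cauchy's theorem, we can evaluate \eqref{I} on the line $\Im y=\rho-2L/k$. Outside fixed small neighborhoods of the $y_j$, the contribution is $O(e^{-\mu k\rho})$. Inside them we use the variable $\zeta$. Since $|\zeta|^{\nu-2}$ is integrable on the line, dominated convergence gives
\begin{equation}\label{asym}
I(k)=k^{1-\nu}e^{-\mu k\rho}\Big(\mathcal S_p\sum_jd_j\,e^{i\mu k\Re y_j}+o(1)\Big),\qquad k\to\infty,
\end{equation}
with the Stokes constant
\begin{equation}\label{stokes}
\mathcal S_p=\int_{\Im\zeta=-2L}(i\zeta)^{\nu-2}e^{i\mu\zeta}\,Y_1(\zeta)^2\,Y_{-\beta}(\zeta)\,d\zeta .
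\end{equation}
Lemma \ref{pos} shows that $\mathcal S_p>0$. The numbers $\Re y_j$ are distinct and $d_j\neq0$, so the sum in \eqref{asym} does not tend to zero. Thus the analytic function $I$ is not identically zero. Let $k_1$ be large and let $\mathcal E$ be the set of zeros of $I$ in $[k_1,\infty)$. Theorem \ref{t3} now follows from Lemma \ref{red}. \qed

\section{Summary and open questions}\label{s6}

On short periodic waves, kink breathers exist for every gKdV equation whose averaged nonlinearity has a nondegenerate kink. Among polynomial equations, what distinguishes the solution of \cite{AP} is that its wake is always a traveling wave. For odd $f$, formula \eqref{Bh} measures the failure of this property by the excess of the speed over the Rankine--Hugoniot value.

The results have two limits. First, they require a large wave number, whereas \cite{AP} covers every wavelength in the cubic case. Existence on long waves of large amplitude remains open for general $f$. Second, Theorem \ref{t3} concerns polynomial $f$ and amplitudes that are small depending on $k$. We do not know whether exact kink breathers occur for special waves or for special non-polynomial nonlinearities. Stability is not addressed here.

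\appendix
\section{Positivity of the Stokes constant}\label{app}

\begin{lemma}\label{pos}
For every integer $p\ge4$, we have $\mathcal S_p>0$.
\end{lemma}

\begin{proof}
Put $\lambda=N/3\le40/27$ and $b=2-\nu\ge4/3$. Note that $0.74<\mu<3/4$.

\emph{Laplace representation.} We look for
\[
Y_\xi=1+\int_0^\infty e^{-i\zeta s}\psi_\xi(s)\,ds .
\]
Write $\psi_\xi=\eta''$ with $\eta(0)=0$ and $\eta'(0)=1$. Then $\zeta^{-2}Y_\xi=-\int_0^\infty e^{-i\zeta s}\eta\,ds$, and \eqref{inner} becomes
\begin{equation}\label{eta}
\eta''=-\lambda\,\frac{\xi-s}{\xi^2}\,\frac{\eta}{\eta_*},\qquad\eta_*(s)=s-\frac{s^2}{\xi}+\frac{s^3}{3\xi^2}.
\end{equation}
The coefficient is $O(1/s)$ on $(0,\infty)$. The Volterra equation for $\eta/s$ thus has a solution of at most exponential growth. For large $L$, the Laplace integral converges and equals $Y_\xi$ by uniqueness.

Fourier inversion in \eqref{stokes} gives
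\begin{equation}\label{conv}
\frac{\Gamma(b)}{2\pi}\,\mathcal S_p=T(\mu)+\int_0^\mu T(s)\psi_{-\beta}(\mu-s)\,ds,
\end{equation}
where $T=s^{b-1}*(\delta_0+\psi_1)*(\delta_0+\psi_1)$. Here $*$ is convolution on $[0,\infty)$, and $\delta_0$ now denotes the Dirac mass.

\emph{Bounds on the densities.} The function $\eta_*$ solves \eqref{eta} with $\lambda=2$, so
\[
(\eta'\eta_*-\eta\eta_*')'=(2-\lambda)(\xi-s)\xi^{-2}\eta .
\]
For $\xi=1$ this gives $\eta\ge\eta_*$ on $[0,1]$, and hence $-\psi_1\ge\lambda(1-s)$. Integrating twice, $\eta\le s-\lambda s^2/2+\lambda s^3/6$. Substituting in \eqref{eta} and using $\lambda\le2$, we find
\begin{equation}\label{p1}
\lambda(1-s)\le-\psi_1(s)\le\lambda(1-\lambda s/2),\qquad0\le s\le1 .
\end{equation}
For $\xi=-\beta$, convexity and the same identity give $s\le\eta\le\eta_*$. So, for $0\le s\le\mu$,
\begin{equation}\label{p2}
0.7\lambda\le\frac{\lambda}{\beta+s^2/(3(\beta+s))}\le\psi_{-\beta}(s)\le\frac{\lambda(\beta+s)}{\beta^2}\le1.3\lambda .
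\end{equation}

By \eqref{p1}, $\psi_1*\psi_1\ge\lambda^2(s-s^2)$. With $x=\lambda s/b$ and $0<s\le\mu$, we obtain
\begin{equation}\label{T}
\frac{T(s)}{s^{b-1}}\ge1-2x+\frac{2b}{b+1}\Big(1-\frac s{b+2}\Big)x^2\ge1-2x+\frac78x^2 .
\end{equation}
The last polynomial decreases on $[0,1]$.

\emph{The case $p\ge5$.} Here $\lambda/b\le5/6$, so $x\le5/8$ and \eqref{T} is positive. Both terms in \eqref{conv} are then positive.

\emph{The case $p=4$.} Here $b=4/3$ and $\lambda=40/27$. With $r=s/\mu$ we have $x\le5r/6$, so
\[
\frac{T(s)}{s^{1/3}}\ge1-\frac53r+\frac{175}{288}r^2\ge(1-r)^2-\frac1{16}.
\]
We use \eqref{p2}, $\lambda\mu>1$, and $\int_0^1r^{1/3}(1-r)^2dr=27/140$. The right side of \eqref{conv} is at least
\[
\mu^{1/3}\Big(-\frac1{16}+\lambda\mu\Big(0.7\cdot\frac{27}{140}-1.3\cdot\frac3{64}\Big)\Big)
>\mu^{1/3}(-0.0625+0.074)>0 .\qedhere
\]
\end{proof}

\begin{remark}
For $p=3$ we have $b=1$, $\psi_1=2s-2$, and $\psi_{-\beta}=\beta^2+\beta s$. The right side of \eqref{conv} is then a polynomial in $\beta$, which vanishes because $\beta^3=2$. This agrees with the exactness of the mKdV kink breather.
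\end{remark}

\end{document}
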